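\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EQ}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Resampling Proof of Multi-layer State Evolution\\ for Random Convolutional Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-layer approximate message passing (ML-AMP) recovers a signal from the output of a random neural network. Daniels, Gerbelot, Krzakala and Zdeborov\'a showed that it has the same state evolution for random convolutional layers as for dense Gaussian ones, by embedding it in a larger iteration covered by a general state evolution theorem. We give a direct proof that uses no earlier result on message passing. Each time a filter matrix is applied to a few vectors, we resample it on their span. The outputs are then contiguous to an explicit Gaussian process, and a telescoping sum produces the Onsager term. The argument needs no conditional law of the weights given the iterates, no invertibility of covariance matrices and no continuity of the channels. It also gives the rate $n^{-1/2+\varepsilon}$.
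\end{abstract}

\section{Introduction}

Many inference problems ask for a signal $x$ that was observed through several layers, each made of a linear map and a scalar channel:
\begin{equation}\label{eq:model}
h^{(L)}=x,\qquad z^{(l)}=W^{(l)}h^{(l)},\qquad h^{(l-1)}=\varphi^{(l)}(z^{(l)},\zeta^{(l)}),\qquad y=h^{(0)}.
\end{equation}
When the inner layers model a generative prior \citep{bora}, the matrices $W^{(l)}$ are usually convolutions. The ML-AMP algorithm of \citet{manoel} estimates all the hidden vectors from $y$. For dense Gaussian weights, its behavior in high dimension is described by a scalar recursion called state evolution. The main theorem of \citet[Theorem~4.2]{dgkz} says that this recursion remains valid for random multi-channel convolutions.

Their proof permutes each convolution into block-circulant form, embeds the algorithm in a matrix-valued AMP with larger dense matrices, and identifies the matrix-valued Onsager terms. The probabilistic work is then left to the theorem of \citet{gb}. This paper replaces the whole chain, including that last theorem. Its contributions are the following.
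\begin{enumerate}
\item We prove the theorem from textbook facts: the norm bound for Gaussian matrices, Gaussian integration by parts, and standard moment and tail inequalities.
\item The reuse of the weights is handled by one resampling lemma (Lemma~\ref{lem:resample}). Given this lemma, the Onsager terms of a convolutional layer take two integrations by parts.
\item The proof treats the algorithm as it is run, with coordinate-dependent variances and with hidden signals generated by the weights themselves. It allows measurable channels and yields a rate.
\end{enumerate}

\section{Related Work}

AMP was introduced for compressed sensing by \citet{dmm} and extended to non-linear channels by \citet{rangan}. The usual proof of state evolution goes back to \citet{bolthausen} and \citet{bm}. It computes the law of the matrix given all past iterates and follows the resulting regression coefficients by induction. Matrix-valued iterates were treated by \citet{jm}, and non-separable functions by \citet{bmn}, who remove singular covariances by perturbing the iteration. \citet{gb} build on these works. Other approaches include leave-one-out arguments \citep{bhx} and Stein's method \citep{gss}. From the conditioning technique we keep only its starting point: a Gaussian matrix acts independently on a subspace and on its orthogonal complement.

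The closest proof is that of \citet{reeves}, and we borrow its plan: build a comparison process from the same matrix, show that it nearly solves the recursion, and conclude by stability. Reeves orthogonalizes the realized vectors and uses an independent copy of the matrix to make the driving noise exactly Gaussian. His error bounds assume Lipschitz functions and a positive definite covariance, and both can fail for \eqref{eq:model}. We ask only for contiguity to the Gaussian law, in the sense of Le Cam \citep[Chapter~6]{vdv}. The comparison process can then contain the true signals unchanged, so the channels need no regularity. We have not seen this combination of resampling and contiguity elsewhere. Exposing a Gaussian matrix one direction at a time is also the principle of the simulation method of \citet{lu}.

The tensor programs of \citet{yang19,yang20} give another general route to limits with shared weights, including convolutions, through a master theorem proved by conditioning. The form of our Lemma~\ref{lem:resample}(b), a Gaussian term plus a correction defined through covariances, appears there. A reduction to non-degenerate programs, similar in purpose to our first step, is used by \citet{amt}. Finally, writing a convolution as a dense matrix times a matrix of patches is a standard implementation device \citep{cps}. It carries the same information as the permutation lemma of \citet{dgkz}.

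\section{Definition of the problem}

\subsection{Multi-channel Convolutional Matrices}

We view $u\in\R^{Pq}$ as a $P\times q$ array $(u_{p,\alpha})$, listed row by row. Here $p$ is a channel and $\alpha\in\mathbb{Z}/q\mathbb{Z}$ is a position.

\begin{definition}[Random multi-channel convolution]\label{def:mcc}
Let $1\le k\le q$ and $N=Pk$. Let $\Theta\in\R^{D\times N}$ have i.i.d.\ $\cN(0,1/N)$ entries, with columns indexed by pairs $(p,c)$, $1\le p\le P$, $0\le c<k$. The ensemble $\mathcal{M}(D,P,k,q)$ is the law of the matrix $W\in\R^{Dq\times Pq}$ given by
\[
(Wu)_{d,\alpha}=\sum_{p,c}\Theta_{d,(p,c)}\,u_{p,\alpha+c}.
\]
\end{definition}
This is the ensemble of \citet[Definition~3.2]{dgkz}. Dense Gaussian layers are the case $k=q=1$.

\subsection{Multi-layer AMP}

In \eqref{eq:model}, $W^{(l)}$ has size $n_{l-1}\times n_l$ and the channels act coordinatewise. The entries of $x$ are i.i.d.\ with law $P_X$, and those of $\zeta^{(l)}$ are i.i.d.\ $\cN(0,1)$. The signal, the noises and the matrices are independent. We write $P^{(l)}(dh\mid z)$ for the law of $\varphi^{(l)}(z,\zeta)$, and say that $h^{(l)}$ and $z^{(l+1)}$ belong to \emph{level} $l$.

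At a level $1\le l\le L-1$, let $\langle\cdot\rangle$ be the average under the probability measure proportional to
\begin{equation}\label{eq:tilt}
\exp\Big(Bh-\frac{Ah^2}{2}-\frac{(z-\omega)^2}{2V}\Big)\,P^{(l+1)}(dh\mid z)\,dz .
\end{equation}
At level $L$ the measure is $e^{Bh-Ah^2/2}P_X(dh)$. At level $0$ it is the conditional law of $z\sim\cN(\omega,V)$ given $\varphi^{(1)}(z,\zeta)=y$. The Bayes-optimal \emph{denoisers} are
\begin{equation}\label{eq:den}
f=\langle h\rangle,\qquad \sigma=\partial_Bf,\qquad g=\frac{\langle z\rangle-\omega}{V},\qquad \eta=\partial_\omega g .
\end{equation}
(The estimate $f$ is called $\hat h$ by \citet{dgkz}.) Evaluating them coordinatewise at level $l$, at the point $(A^{(l)},B^{(l)},V^{(l+1)},\omega^{(l+1)})(t)$, gives the vectors $g^{(l+1)}(t),\eta^{(l+1)}(t)$ if $l<L$, and $f^{(l)}(t+1),\sigma^{(l)}(t+1)$ if $l\ge1$. In each layer, omitting the index $l$, ML-AMP computes
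\begin{equation}\label{eq:amp}
\begin{aligned}
V(t)&=W^{\odot2}\sigma(t), &\qquad \omega(t)&=Wf(t)-V(t)\odot g(t-1),\\
A(t)&=-(W^{\odot2})^\top\eta(t), & B(t)&=W^\top g(t)+A(t)\odot f(t),
\end{aligned}
\end{equation}
where $\odot$ denotes entrywise products and powers. At time $t$ the first line is computed in all layers, and then the second line for $l=1,\dots,L$ in this order. The iteration starts from given vectors $f^{(l)}(1),\sigma^{(l)}(1)$, with $g^{(l)}(0)=0$.

\section{Main result}

We work under the following assumptions.
\begin{itemize}
\item[(A1)] Each $\varphi^{(l)}$ is measurable and polynomially bounded, and $P_X$ has moments of all orders.
\item[(A2)] $W^{(l)}\sim\mathcal{M}(D_l,P_l,k_l,q_l)$, with $n_{l-1}=D_lq_l$ and $n_l=P_lq_l$.
\item[(A3)] In each layer, $(f^{(l)}_i(1),\sigma^{(l)}_i(1))$ is a fixed function of a random seed and, optionally, of $h^{(l)}_i$. The seeds are i.i.d.\ and independent of the model. The pair has moments of all orders under the scalar law below.
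\item[(A4)] $n=n_L\to\infty$, while $L$, $k_l$, $q_l$ and $\beta_l=D_l/P_l$ stay fixed.
\end{itemize}

\begin{definition}[State Evolution]\label{def:se}
Under the expectation $\sE$, the letters $h,z,f,\sigma,g,\eta$ denote scalar random variables. Let $h^{(L)}\sim P_X$ and, for $l=L,\dots,1$,
\[
\tau^{(l)}=\sE[(h^{(l)})^2],\qquad z^{(l)}\sim\cN(0,\tau^{(l)}),\qquad h^{(l-1)}=\varphi^{(l)}(z^{(l)},\zeta^{(l)}).
\]
At time $t$, each layer carries Gaussian variables
\[
(z,Z(t))\sim\cN\left(0,\begin{pmatrix}\tau&m(t)\\ m(t)&\kappa(t)\end{pmatrix}\right),\qquad \hat Z(t)\sim\cN(0,\hat\kappa(t)).
\]
The pair and $\hat Z(t)$ are independent of each other, of those of the other layers, and of $h^{(L)}$, the noises and the seeds. The variables $f(1),\sigma(1)$ are drawn as in (A3). The denoisers of level $l$ are evaluated at $y=h^{(0)}$ and
\[
(A,B,V,\omega)=\big(\bar A^{(l)}(t),\ \nu^{(l)}(t)h^{(l)}+\hat Z^{(l)}(t),\ \bar V^{(l+1)}(t),\ Z^{(l+1)}(t)\big).
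\]
The parameters of each layer are computed in the same order as \eqref{eq:amp}:
\begin{equation}\label{eq:se}
\begin{aligned}
\bar V(t)&=\sE[\sigma(t)], &\quad \kappa(t)&=\sE[f(t)^2], &\quad m(t)&=\sE[hf(t)],\\
\bar A(t)&=-\beta\,\sE[\eta(t)], & \hat\kappa(t)&=\beta\,\sE[g(t)^2], & \nu(t)&=\big(\beta\,\sE[zg(t)]+\bar A(t)m(t)\big)/\tau .
\end{aligned}
\end{equation}
It is understood that the recursion is \emph{well posed}: $\tau>0$, $\bar V(t)>0$, and the integrals defining the denoisers converge for $(A,V)$ in a neighborhood of the values used.
\end{definition}

The recursion does not involve $k_l$ or $q_l$. It is therefore the same for convolutional and for dense layers. Recall that $\psi_n$ is uniformly pseudo-Lipschitz if $|\psi_n(a)-\psi_n(b)|\le C(1+\|a\|+\|b\|)^{C}\|a-b\|$ for some $C$ independent of $n$.

\begin{theorem}\label{thm:main}
Assume (A1)--(A4), and fix $l$ and $t$.

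(i) With probability tending to one, ML-AMP is defined up to time $t$. For all uniformly pseudo-Lipschitz $\psi_n:\R^2\to\R$ and all $\varepsilon>0$,
\begin{align*}
\frac1{D_lq_l}\sum_{\mu}\psi_n\big(z^{(l)}_\mu,\omega^{(l)}_\mu(t)\big)&=\sE\,\psi_n\big(z^{(l)},Z^{(l)}(t)\big)+o_{\PP}(n^{-1/2+\varepsilon}),\\
\frac1{P_lq_l}\sum_{i}\psi_n\big(h^{(l)}_i,B^{(l)}_i(t)\big)&=\sE\,\psi_n\big(h^{(l)},\nu^{(l)}(t)h^{(l)}+\hat Z^{(l)}(t)\big)+o_{\PP}(n^{-1/2+\varepsilon}).
\end{align*}

(ii) Suppose that $\kappa(1)=m(1)=\tau-\bar V(1)$ in every layer, as happens when $f(1)$ and $\sigma(1)$ are the prior mean and variance. Then, in every layer and at every time,
\begin{equation}\label{eq:nishi}
\kappa=m=\tau-\bar V,\qquad\qquad \nu=\hat\kappa=\bar A=:\hat m .
\end{equation}
The recursion thus reduces to $\hat m(t)=-\beta\,\sE[\partial_\omega g(t)]$ and $m(t+1)=\sE[hf(t+1)]$, with $\omega\sim\cN(0,m)$, $z\mid\omega\sim\cN(\omega,\tau-m)$ and $B\mid h\sim\cN(\hat mh,\hat m)$.
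\end{theorem}

This is Theorem~4.2 of \citet{dgkz}, and the reduced recursion is their Definition~4.1. Three points of their statement have been made precise.
\begin{itemize}
\item \emph{Signal term.} Their display gives $B$ a centered Gaussian limit. That is the limit of $B-\nu h$. The term $\nu h$ is present in their Definition~4.1 and Lemma~A.3.
\item \emph{Initialization.} Their (A3) only mentions a norm bound, while their algorithm and their proof draw the coordinates from a fixed law, sub-Gaussian like that of the signal. Our (A1) and (A3) include this. A norm bound alone is not enough: if $k=1$, $q=2$ and every row of $f(1)$ is $(1,0)$, then half the entries of $\omega(1)$ vanish and the others are $\cN(0,1)$.
\item \emph{Well-posedness.} It holds whenever the variance parameters $\tau,\bar V,\bar A$ are positive, which is their setting (see their Lemma~A.4). Without it the algorithm itself may be undefined: for $\varphi(z)=z^3$, the measure \eqref{eq:tilt} has infinite mass as soon as $A<0$. Appendix~\ref{app:bayes} gives a sufficient condition that also allows $\bar A=0$.
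\end{itemize}

\subsection{Proof Sketch}

The complete proof is in Appendix~\ref{app:proof}. We first write down a \emph{surrogate} iteration. It has deterministic variances and no memory terms, and its matrix products are replaced by Gaussian arrays. Each of its coordinates follows state evolution exactly.

We then generate these arrays from the true weights. After each product we redraw the matrix on the subspace just used, so the current matrix is always independent of everything computed so far. The true matrix is the current one plus the sum of the past low-rank changes. Changes made on the same side of the matrix are negligible, by orthogonality. Those made on the other side add up to the Onsager term. Hence the surrogate solves \eqref{eq:amp} up to errors of Euclidean norm $n^{\varepsilon}$, and the true iterates stay about that close to it.

The convolutional structure enters only through the following identities.

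\begin{lemma}[Patches]\label{lem:patch}
Define $K:\R^{P\times q}\to\R^{N\times q}$ and its adjoint by
\[
(Ku)_{(p,c),\alpha}=u_{p,\alpha+c},\qquad (K^*Y)_{p,\alpha}=\sum_cY_{(p,c),\alpha-c}.
\]
Then $Wu=\Theta Ku$, $W^\top v=K^*(\Theta^\top v)$ and $K^*K=kI$. The first two identities also hold with $W^{\odot2},\Theta^{\odot2}$ in place of $W,\Theta$.
\end{lemma}
\begin{proof}
The first identity is Definition~\ref{def:mcc} and the second is its adjoint. The third holds because each entry of $u$ appears $k$ times in $Ku$. Since $k\le q$, each nonzero entry of $W$ is a single entry of $\Theta$, which gives the last claim.
\end{proof}

\section{Discussion and Future Work}

The proof shows why convolutions and dense layers share a state evolution. Different positions of a channel need not be independent: already in $z^{(L)}$ their covariance is $(\mathbb{E}x_1)^2$. However, separable denoisers see one position at a time, so these covariances never enter the recursion and we never compute them.

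Part (i) uses the denoisers only through Lemma~\ref{lem:den} and the relations $\sigma=\partial_Bf$, $\eta=\partial_\omega g$. It therefore holds for all separable denoisers with these properties. The contiguity step does require $q$ to be fixed. The regime where $q$ is comparable to $P$, explored numerically by \citet{dgkz}, would need a different argument.

\appendix

\section{Proof of the main theorem}\label{app:proof}

\subsection{Notations and preliminaries}

We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_\infty$ for the largest absolute entry. For arrays with a bounded number of columns, the Euclidean and operator norms are equivalent. An event holds w.h.p.\ if its probability tends to one. Following \citet{eky}, in a weaker form, $Y\prec a$ means that for every $\varepsilon>0$ we have $|Y|\le n^\varepsilon a$ w.h.p. This relation is stable under finite sums and products. A term of norm $\prec a$ is written $O_\prec(a)$.

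A sequence of laws $\PP_n$ is \emph{contiguous} to $\QQ_n$ if $\QQ_n(E_n)\to0$ implies $\PP_n(E_n)\to0$. Convergence to zero in probability, tightness and $\prec$ bounds then pass from $\QQ_n$ to $\PP_n$.

All dimensions are fixed multiples of $n$, so the filter matrices satisfy $\|\Theta\|\prec1$ \citep[Theorem~4.4.5]{vershynin} and $\|\Theta\|_\infty\prec n^{-1/2}$. By Lemma~\ref{lem:patch}, so does $W$. Gaussian integration by parts states that $\mathbb{E}[YF(Y')]=\mathrm{Cov}(Y,Y')\,\mathbb{E}F'(Y')$ if $(Y,Y')$ is Gaussian, $Y$ is centered, and $F$ is $C^1$ with $F,F'$ of polynomial growth.

The next lemma shows, in particular, that all expectations in \eqref{eq:se} are finite.

\begin{lemma}[Denoisers]\label{lem:den}
For $(A,V)$ near a pair $(\bar A,\bar V)$ used in Definition~\ref{def:se}, the denoisers are smooth in $(A,B,V,\omega)$. They and their first derivatives are bounded by $C(1+|B|+|\omega|+\rho)^C$. Here $\rho=0$ at levels $l\ge1$, and at level $0$, $\rho=\rho(y)$ has moments of all orders under $\sE$.
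\end{lemma}

\begin{proof}
Let $1\le l\le L-1$. Choose $A_0<\bar A$ and $V_0>\bar V$ in the interior of the region where \eqref{eq:tilt} has finite mass. The normalized measure $\pi$ with parameters $(A_0,0,V_0,0)$ then has Gaussian tails. Completing squares, $\langle\cdot\rangle$ is the average under $e^{-H}\pi/\pi(e^{-H})$, where
\[
H=\frac a2\Big(h-\frac Ba\Big)^2+\frac b2\Big(z-\frac{\omega}{bV}\Big)^2,\qquad a=A-A_0,\quad b=\frac1V-\frac1{V_0}.
\]
Near $(\bar A,\bar V)$, both $a$ and $b$ stay in a compact subset of $(0,\infty)$. By Jensen's inequality $\langle e^H\rangle=1/\pi(e^{-H})\le e^{\pi(H)}$, so $\langle\mathbf 1\{H>\pi(H)+s\}\rangle\le e^{-s}$. Every moment of $(h,z)$ under $\langle\cdot\rangle$ is therefore bounded by a polynomial in $|B|$, $|\omega|$ and $\pi(h^2+z^2)$. Differentiating under the integral, the denoisers and their derivatives are polynomials in these moments, $\omega$ and $1/V$. This proves the claim. At level $L$, omit $z$.

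At level $0$, omit $h$. Take $V_0>\max(\bar V,\tau^{(1)})$, and let $\pi=\pi_y$ be the conditional law of $z\sim\cN(0,V_0)$ given $y$. By Bayes' rule the same representation holds, outside a null set of $y$, and we put $\rho(y)=\pi_y(z^2)$. By the conditional Jensen inequality, $\rho(y)$ has all moments when $z\sim\cN(0,V_0)$. The same is true when $z\sim\cN(0,\tau^{(1)})$, since this law has a bounded density with respect to $\cN(0,V_0)$.
\end{proof}

\subsection{Resampling dense Gaussian matrices}

Let $\Theta^{(1)},\dots,\Theta^{(L)}$ be the filter matrices, and let $X_0$ be a random input independent of them. Below, $N=P_lk_l$ always refers to the layer under discussion.

\begin{definition}[Query scheme]\label{def:scheme}
A scheme has a fixed number of steps $r=1,\dots,R$. Step $r$ is addressed to a prescribed matrix $M$ among the $2L$ matrices $\Theta^{(l)},\Theta^{(l)\top}$. It consists of a \emph{query} $U_r$ and an \emph{answer} $X_r$. The query is a matrix with a fixed number of columns, and is a measurable function of the \emph{past} $(X_0,\dots,X_{r-1})$. The answer has the shape of $MU_r$. We also write $X_r=X[U_r]$, and $X[u]$ for the column of $X_r$ matching a column $u$ of $U_r$.

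The \emph{ideal law} $\QQ$ of $(X_0,\dots,X_R)$ is defined step by step as follows. The input keeps its law. The answers are centered, jointly Gaussian and independent of $X_0$. The $2L$ families of answers, one for each matrix, are independent. For columns $u,u'$ addressed to the same matrix,
\[
\EQ\big[X[u]X[u']^\top\big]=(u,u')\,I,\qquad\text{where}\quad (u,u'):=\tfrac1N\EQ[u^\top u'].
\]
The scheme is \emph{regular} if, under $\QQ$:
\begin{itemize}
\item the numbers $(u,u')$ do not depend on $n$;
\item each moment of the entries of the queries is uniformly bounded;
\item $u^\top u'$ and $X[v]^\top u$ have variance $O(n)$, for $u,u'$ addressed to $M$ and $v$ addressed to $M^\top$.
\end{itemize}
\end{definition}

\begin{lemma}[Resampling]\label{lem:resample}
The answers of a regular scheme can be constructed jointly with the matrices so that the following hold.
\begin{itemize}
\item[(a)] The law of $(X_0,\dots,X_R)$ is contiguous to $\QQ$.
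\item[(b)] Let $u$ be a column addressed to $M$. Let $u^\circ$ be a deterministic linear combination of the columns addressed earlier to $M^\top$, such that
\begin{equation}\label{eq:adj}
\EQ[v^\top u^\circ]=\EQ\big[X[v]^\top u\big]\quad\text{for each of these columns }v .
\end{equation}
Then $Mu=X[u]+u^\circ+O_\prec(1)$. At the first step that involves a given layer, $Mu=X[u]$ w.h.p.
\item[(c)] Each $\Theta^{(l)}$ has a copy $\Theta'$, independent of $(X_0,\dots,X_R)$, with $\|\Theta^{(l)}-\Theta'\|_\infty\prec1/n$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Reduction.} Apply Gram--Schmidt for $(\cdot,\cdot)$ to the columns addressed to each matrix, in their order, and drop the residuals of norm zero. Apply the same operations to the answers. The coefficients are deterministic and independent of $n$, so the new scheme is regular. Under $\QQ$, almost surely, each old column is a fixed combination of new ones, and its answer is the same combination of their answers. We define the old answers by these combinations. Once (a) is proved, the identities between columns hold w.h.p.

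In the new scheme, under $\QQ$, each $X_r$ has i.i.d.\ $\cN(0,1)$ entries and is independent of the past. Condition \eqref{eq:adj} then says that, $\QQ$-almost surely,
\begin{equation}\label{eq:circ}
u^\circ=\frac1N\sum_v v\;\EQ\big[X[v]^\top u\big].
\end{equation}
The sum may run over all new columns addressed to $M^\top$, because those that come after $u$ contribute zero. This expression is linear in $u$. It therefore suffices to treat the new scheme.

\emph{Construction.} We update the matrices as the scheme runs. Let $M_r$ be the state of $M$ after step $r$, with $M_0=M$ and $(M^\top)_r=M_r^\top$. Let $\Pi_r$ be the orthogonal projector onto the column space of $U_r$. If step $r$ is addressed to $M$, draw a fresh independent copy $G_r$ of $M$ and set
\begin{equation}\label{eq:refresh}
X_r=M_{r-1}U_r,\qquad M_r=M_{r-1}(I-\Pi_r)+G_r\Pi_r .
\end{equation}
The other layers are unchanged.

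After step $r$, the current matrices have their original joint law and are independent of $(X_0,\dots,X_r)$. Indeed, suppose this holds after step $r-1$, and condition on the past. Then $M_{r-1}\Pi_r$ and $M_{r-1}(I-\Pi_r)$ are independent. The answer depends only on the first, and \eqref{eq:refresh} replaces the first by an independent copy. We also see that, given the past, the rows of $X_r$ are i.i.d.\ $\cN(0,S_r)$, with $S_r=U_r^\top U_r/N$.

\emph{Proof of (a).} Suppose that contiguity holds for the past of step $r$. By regularity, $\sqrt n\,\|S_r-I\|$ is tight under $\QQ$, hence under the true law $\PP$. Let $n'=O(n)$ be the number of rows of $X_r$. On the event $\sqrt n\,\|S_r-I\|\le C$, for large $n$, the conditional likelihood ratio of $X_r$ has second moment under $\QQ$ equal to the Gaussian integral
\[
\det\big(I-(S_r-I)^2\big)^{-n'/2}\le C',
\]
where $C'$ does not depend on $n$. On that event, Cauchy--Schwarz gives $\PP(E_n\mid\text{past})^2\le C'\,\QQ(E_n\mid\text{past})$ for any event $E_n$ determined by $(X_0,\dots,X_r)$. If $\QQ(E_n)\to0$, the right side tends to zero in probability under $\QQ$, hence under $\PP$. Letting $n\to\infty$ and then $C\to\infty$ gives $\PP(E_n)\to0$.

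By (a), the following consequences of regularity and Markov's inequality hold under $\PP$. We have $\|U_r\|_\infty,\|X_r\|_\infty\prec1$, and each inner product in Definition~\ref{def:scheme} is within $O_\prec(\sqrt n)$ of its $\QQ$-mean. In particular $S_r=I+O_\prec(n^{-1/2})$. Since $\Pi_s=U_sS_s^{-1}U_s^\top/N$, we obtain for $s<r$
\begin{equation}\label{eq:orth}
\begin{aligned}
&\|\Pi_sU_r\|\prec1,\quad \|\Pi_s\Pi_r\|\prec n^{-1/2} &&\text{if $s$ and $r$ are addressed to the same matrix},\\
&\|\Pi_sX_r\|\prec1 &&\text{if they are addressed to transposed matrices}.
\end{aligned}
\end{equation}

\emph{Proof of (b).} Let step $r$ be addressed to $M$, and put $\Delta_s=M_{s-1}-M_s$, so that $\|\Delta_s\|\prec1$. Then
\[
MU_r=X_r+\sum_{s<r}\Delta_sU_r .
\]
Steps of other layers have $\Delta_s=0$, which proves the claim about the first step. If $s$ is addressed to $M$, then $\Delta_sU_r=\Delta_s\Pi_sU_r=O_\prec(1)$. If $s$ is addressed to $M^\top$, then $\Delta_s=\Pi_s\Delta_s$, and telescoping from step $s$ gives
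\[
\Pi_sM_{s-1}U_r=\Delta_sU_r+\Pi_sX_r+\sum_{s<j<r}\Pi_s\Delta_jU_r .
\]
Each nonzero term of the last sum equals $\Pi_s\Delta_j(\Pi_jU_r)$ or $(\Pi_s\Pi_j)\Delta_jU_r$, according to whether $j$ is addressed to $M$ or to $M^\top$. By \eqref{eq:orth} and $\|U_r\|\prec\sqrt n$, these terms and $\Pi_sX_r$ are $O_\prec(1)$. Since $U_s^\top M_{s-1}=X_s^\top$, it follows that
\[
\Delta_sU_r=\tfrac1NU_sS_s^{-1}X_s^\top U_r+O_\prec(1)=\tfrac1NU_s\,\EQ[X_s^\top U_r]+O_\prec(1).
\]
Summing over $s$ gives \eqref{eq:circ}, column by column.

\emph{Proof of (c).} Let $\Theta'$ be the final state of $\Theta^{(l)}$. The change at a step $r$ addressed to $M$ is
\[
M_{r-1}-M_r=\tfrac1N(X_r-G_rU_r)S_r^{-1}U_r^\top .
\]
Given the past, the rows of $G_rU_r$ are $\cN(0,S_r)$, so $\|G_rU_r\|_\infty\prec1$. As $U_r$ has boundedly many columns, $\|M_{r-1}-M_r\|_\infty\prec1/n$.
\end{proof}

\subsection{State evolution for ML-AMP with random convolutional matrices}

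We now prove Theorem~\ref{thm:main}(i). We fix a time horizon and omit the layer index when possible. A single subscript $\alpha$ denotes a column of an array.

\paragraph{Step 1: the surrogate iteration.}
Let $X_0$ consist of $x$, the noises and the seeds. Address queries of the form $Ku$ to $\Theta$, and the $D\times q$ arrays $\tilde g(t)$ to $\Theta^\top$. Starting from $\tilde h^{(L)}=x$, and following the order of \eqref{eq:model} and then \eqref{eq:amp}, set
\begin{equation}\label{eq:sur}
\tilde z=X[K\tilde h],\qquad \tilde\omega(t)=X[K\tilde f(t)],\qquad \tilde B(t)=\nu(t)\tilde h+K^*X[\tilde g(t)].
\end{equation}
Here $\tilde h^{(l-1)}=\varphi^{(l)}(\tilde z^{(l)},\zeta^{(l)})$, and $\tilde f(1),\tilde\sigma(1)$ are obtained from $\tilde h$ and the seeds as in (A3). The other vectors $\tilde f,\tilde\sigma,\tilde g,\tilde\eta$ are the denoisers evaluated at $(\bar A,\tilde B,\bar V,\tilde\omega)$ and $\tilde y=\tilde h^{(0)}$.

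\emph{Under $\QQ$, every coordinate of every level has the scalar law of Definition~\ref{def:se}.} This follows by induction along the steps. The pair $(\tilde z,\tilde\omega(t))_{d,\alpha}$ is centered Gaussian, with covariances
\[
\big((Ku)_\alpha,(Ku')_\alpha\big)=\frac1N\sum_{p,c}\EQ[u_{p,\alpha+c}\,u'_{p,\alpha+c}],\qquad u,u'\in\{\tilde h,\tilde f(t)\}.
\]
By the induction hypothesis these are $\tau$, $m(t)$ and $\kappa(t)$. An entry of $K^*X[\tilde g(t)]$ is a sum of $k$ Gaussians from distinct rows, so its variance is $k(D/N)\,\sE[g(t)^2]=\hat\kappa(t)$. Finally, level $l$ is built from $X_0$, the answers of $\Theta^{(l+1)}$ and the answers of $\Theta^{(l)\top}$, which are independent.

\emph{The scheme is regular.} The moment bounds follow from the scalar laws, (A1), (A3) and Lemma~\ref{lem:den}. Cut level $l$ into consecutive blocks of $\operatorname{lcm}(q_l,q_{l+1})$ coordinates, with $q_0=q_{L+1}=1$. Each block is a union of whole channels for both adjacent layers. Under $\QQ$ the answers of a given matrix have i.i.d.\ rows. Hence the blocks, together with the rows of queries and answers indexed by their channels, are i.i.d. Each inner product in Definition~\ref{def:scheme} is thus a sum of i.i.d.\ terms, whose number is a fixed multiple of $n$. This gives the variance bounds. By induction along the steps, it also shows that the law of a block and the numbers $(u,u')$ do not depend on $n$.

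We construct the answers by Lemma~\ref{lem:resample}. The first query in each layer is $K\tilde h$, so part (b) gives $\tilde z=W\tilde h$ w.h.p. Descending from $l=L$, we conclude that w.h.p.
\begin{equation}\label{eq:same}
\tilde h=h,\qquad\tilde z=z,\qquad\tilde y=y,\qquad\tilde f(1)=f(1),\qquad\tilde\sigma(1)=\sigma(1).
\end{equation}
By contiguity, all the surrogate vectors, and $\rho(\tilde y)$, have sup norm $\prec1$.

\paragraph{Step 2: the Onsager terms.}
We claim that
\begin{equation}\label{eq:ons}
W\tilde f(t)=\tilde\omega(t)+\bar V(t)\tilde g(t-1)+O_\prec(1),\qquad
W^\top\tilde g(t)=\tilde B(t)-\bar A(t)\tilde f(t)+O_\prec(1),
\end{equation}
where $\tilde g(0)=0$. By Lemmas~\ref{lem:patch} and~\ref{lem:resample}(b), it is enough to check \eqref{eq:adj}, column by column, for
\[
(K\tilde f(t))^\circ=\bar V(t)\,\tilde g(t-1),\qquad \tilde g(t)^\circ=\tfrac1kK\big(\nu(t)\tilde h-\bar A(t)\tilde f(t)\big).
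\]

Consider the first formula. For $t=1$ there is nothing to check. For $t\ge2$, let $v$ be an earlier column addressed to $\Theta^\top$, and let $Y=X[v]_{(p,c)}$. The entry $\tilde f_{p,\alpha+c}(t)$ depends on the answers of $\Theta^\top$ only through the term $(K^*X[\tilde g(t-1)])_{p,\alpha+c}$ of $\tilde B(t-1)$. Of the $k$ summands of that term, only one lies in row $(p,c)$, and it lies in column $\alpha$. Its covariance with $Y$ is $(v,\tilde g_\alpha(t-1))$. Integrating by parts, with $\sE[\partial_Bf(t)]=\bar V(t)$,
\[
\EQ\big[Y\tilde f_{p,\alpha+c}(t)\big]=\bar V(t)\,\big(v,\tilde g_\alpha(t-1)\big).
\]
Summing over the $N$ pairs $(p,c)$ gives \eqref{eq:adj}.

For the second formula, drop the time index. Let $v$ be an earlier column addressed to $\Theta$, and let $Y=X[v]_d$. Write $Y=Y'+\lambda\tilde z_{d,\alpha}$, with $\lambda=\EQ[Y\tilde z_{d,\alpha}]/\tau$, so that $Y'$ is independent of $\tilde z_{d,\alpha}$. Condition on $\tilde z_{d,\alpha}$, on $X_0$ and on the answers of all matrices other than $\Theta$. Then $\tilde g_{d,\alpha}$ is a smooth function of $\tilde\omega_{d,\alpha}$ alone, and integration by parts gives
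\[
\EQ[Y'\tilde g_{d,\alpha}]=\big(\EQ[Y\tilde\omega_{d,\alpha}]-\lambda m\big)\,\sE[\eta].
\]
With the definitions of $\bar A$ and $\nu$ in \eqref{eq:se}, this yields
\[
\beta\,\EQ[Y\tilde g_{d,\alpha}]=\nu\,\EQ[Y\tilde z_{d,\alpha}]-\bar A\,\EQ[Y\tilde\omega_{d,\alpha}]=\big(v,\,(K(\nu\tilde h-\bar A\tilde f))_\alpha\big).
\]
Summing over $d$ gives \eqref{eq:adj}, because $D/(\beta N)=1/k$. This proves \eqref{eq:ons}.

\paragraph{Step 3: the variances.}
We claim that
\begin{equation}\label{eq:var}
\|W^{\odot2}\tilde\sigma(t)-\bar V(t)\|_\infty\prec n^{-1/2},\qquad \|(W^{\odot2})^\top\tilde\eta(t)+\bar A(t)\|_\infty\prec n^{-1/2}.
\end{equation}
Express both products through $\Theta^{\odot2}$ by Lemma~\ref{lem:patch}. Lemma~\ref{lem:resample}(c) gives $\|\Theta^{\odot2}-(\Theta')^{\odot2}\|_\infty\prec n^{-3/2}$, so we may replace $\Theta$ by $\Theta'$. This matrix is independent of $\tilde\sigma$ and $\tilde\eta$. By Bernstein's inequality and a union bound, we may next replace its squared entries by their mean $1/N$. The entries of the two products become
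\[
\frac1N\sum_{p,c}\tilde\sigma_{p,\alpha+c}\qquad\text{and}\qquad\frac1N\sum_{d,c}\tilde\eta_{d,\alpha-c}.
\]
Under $\QQ$ these $2q$ sums have means $\bar V$ and $-\bar A$ respectively, and variance $O(1/n)$ by the block structure. Chebyshev's inequality and contiguity give \eqref{eq:var}.

\paragraph{Step 4: stability.}
We show by induction, in the order of the algorithm, that
\begin{equation}\label{eq:close}
\|V(t)-\bar V(t)\|_\infty,\ \|A(t)-\bar A(t)\|_\infty\prec n^{-1/2},\qquad \|\omega(t)-\tilde\omega(t)\|,\ \|B(t)-\tilde B(t)\|\prec1 .
\end{equation}
Suppose that the arguments of a denoiser satisfy these bounds. Then w.h.p.\ all the pairs $(A_i,V_i)$ lie in a ball on which Lemma~\ref{lem:den} applies, so the denoiser is defined. Its arguments $B,\omega$ have sup norm $\prec1$, and $y=\tilde y$. By the mean value theorem, its output is within $O_\prec(1)$ of the surrogate output. Together with \eqref{eq:same}, this shows that each of the vectors $f,\sigma,g,\eta$ entering the next update is within $O_\prec(1)$ of its surrogate.

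For the first line of \eqref{eq:amp}, Cauchy--Schwarz gives
\[
\|W^{\odot2}(\sigma-\tilde\sigma)\|_\infty\le\|W\|_\infty^2\sqrt{n_l}\,\|\sigma-\tilde\sigma\|\prec n^{-1/2},
\]
so \eqref{eq:var} yields the bound on $V$. Then \eqref{eq:ons} gives, with $g$ and $\tilde g$ taken at time $t-1$,
\[
\omega-\tilde\omega=W(f-\tilde f)-V\odot(g-\tilde g)-(V-\bar V)\odot\tilde g+O_\prec(1)=O_\prec(1).
\]
For the second line, the bound on $A$ follows in the same way from \eqref{eq:var}, and then
\[
B-\tilde B=W^\top(g-\tilde g)+A\odot(f-\tilde f)+(A-\bar A)\odot\tilde f+O_\prec(1)=O_\prec(1).
\]
This proves \eqref{eq:close}.

All the vectors in Theorem~\ref{thm:main}(i) now have sup norm $\prec1$. By \eqref{eq:same}, \eqref{eq:close} and the pseudo-Lipschitz bound, replacing them by their surrogates changes each average by $O_\prec(n^{-1/2})$. By Step~1, under $\QQ$ the surrogate averages have exactly the stated means, and variance $O(1/n)$. Chebyshev's inequality and contiguity finish the proof of part (i). \qed

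\subsection{The Bayes-optimal recursion}\label{app:bayes}

Part (ii) concerns only the scalar recursion, and follows from the usual Nishimori argument. Suppose that $\kappa=m=\tau-\bar V$ holds at time $t$ in all layers. Then, in each layer, $z-Z$ is $\cN(0,\bar V)$ and independent of $Z$.

We go through the levels $l=0,\dots,L$, assuming at level $l\ge1$ that $\nu=\hat\kappa=\bar A$ in layer $l$. Given $h$, the field $B$ is then $\cN(\bar Ah,\bar A)$, with likelihood proportional to $e^{Bh-\bar Ah^2/2}$. This remains true when $\bar A=0$, since then $B=0$. By Bayes' rule, $\langle\cdot\rangle$ is the conditional expectation given $(B^{(l)},Z^{(l+1)})$. At level $0$ the conditioning is on $(y,Z^{(1)})$, and at level $L$ it is on $B^{(L)}$.

If $l\ge1$, then $f^{(l)}(t+1)$ and $\sigma^{(l)}(t+1)$ are the conditional mean and variance of $h^{(l)}$. Hence $\kappa=m=\tau-\bar V$ holds in layer $l$ at time $t+1$.

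If $l<L$, then in layer $l+1$ the variable $\bar Vg$ is the conditional mean of $z-Z$, and
\[
\eta=\frac{\langle(z-Z)^2\rangle}{\bar V^2}-g^2-\frac1{\bar V}.
\]
Taking expectations gives $\sE[Zg]=0$, $\sE[zg]=\bar V\sE[g^2]$ and $\sE[\eta]=-\sE[g^2]$. By \eqref{eq:se}, $\bar A=\hat\kappa$ and $\nu\tau=\bar A(\bar V+m)=\bar A\tau$. This is the hypothesis needed at level $l+1$, and \eqref{eq:nishi} follows by induction. \qed

\medskip
The same induction gives a simple criterion for well-posedness. Start from the prior mean and variance. Suppose that $P_X$ is sub-Gaussian, that the channels grow at most linearly, and that no $h^{(l)}$ with $l\ge1$ is constant. Then $\bar A=\beta\,\sE[g^2]\ge0$, and the Gaussian tails make the integrals converge for all $A$ near $\bar A$. Moreover $\bar V>0$, because the law of $h$ under $\langle\cdot\rangle$ is equivalent to its prior law and so has positive variance. This covers the sparse, linear and ReLU models simulated by \citet{dgkz}.

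\end{document}
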